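\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{framed}
\usepackage{hyperref}

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}

\newcommand{\freq}{\textsc{Freq-Enum}\xspace}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\cw}{\operatorname{cw}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}[thm]{Property}
\newtheorem{fact}[thm]{Fact}

\title[Poly Delay for Frequent Induced Subgraphs]{A Polynomial Delay Algorithm for Enumerating Frequent Induced Subgraphs in Graphs of Bounded Clique-Width}
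\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic task in graph mining is to list, up to isomorphism, the connected graphs that occur as induced subgraphs in many graphs of a database. It is known to be solvable in incremental polynomial time when the graphs have bounded tree-width. We solve it with polynomial delay for vertex-labelled graphs of bounded clique-width, although testing a single pattern is NP-complete there. We also show that, unless $\mathrm{FPT}=\mathrm{W}[1]$, no vertex-minor-closed class of unbounded clique-width admits even an output-polynomial algorithm.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{enumeration problem} asks for a list in which every solution of a given instance appears exactly once. As the list may be exponentially long, efficiency is measured in one of the following three ways, from the weakest to the strongest \cite{JYP88}. An algorithm is \emph{output-polynomial} if its total time is polynomial in the sizes of the input and of the list. It runs in \emph{incremental polynomial time} if it finds each solution in time polynomial in the size of the input and in the number of solutions already listed. It has \emph{polynomial delay} if it never works for more than a polynomial in the size of the input without producing a new solution or stopping.

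The enumeration of frequent patterns is one of the founding problems of data mining. It was first studied for databases of sets \cite{AS94}, and was then extended to databases of graphs, with the search for common substructures of molecules as a main application \cite{IWM00,YH02}. For sets it is easy to decide whether a given pattern is frequent, and a polynomial delay algorithm follows at once. For graphs this test is NP-complete, and one must also avoid listing two isomorphic patterns.

We consider here induced patterns in vertex-labelled graphs. The input of the \freq problem is a \emph{database} $\cD=(G_1,\ldots,G_m)$ of graphs and an integer \emph{threshold} $\theta\geq 1$. A graph is \emph{frequent} if it is isomorphic to an induced subgraph of $G_i$ for at least $\theta$ indices $i$. The task is to list the frequent connected graphs up to isomorphism. Horv\'ath, Otaki and Ramon \cite{HOR13} proved that \freq has no output-polynomial algorithm unless $\mathrm{P}=\mathrm{NP}$, and that it can be solved in incremental polynomial time if the graphs of the database have bounded tree-width. They built on a result of Horv\'ath and Ramon \cite{HR10}, who had obtained the same bound for patterns that are not required to be induced. Polynomial delay has been obtained in more restricted settings, where a single pattern can be tested in polynomial time; see for instance \cite{WHW14}.

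These results leave two questions. The first is whether polynomial delay is possible for bounded tree-width, where testing a single pattern is NP-complete. The second is whether tractability extends from tree-width to its dense counterpart, clique-width. For the latter we are not aware of any earlier output-polynomial algorithm, even on cographs. The following theorem answers both.

\begin{thm}\label{thm:main}
For every fixed $k$, the \freq problem can be solved with polynomial delay on databases of graphs of clique-width at most $k$.
\end{thm}

The algorithm is deterministic, the number of labels is not restricted, and no decomposition has to be given with the input. The theorem applies in particular to cographs, to distance-hereditary graphs and to graphs of bounded tree-width. It also holds if the patterns are allowed to be disconnected (Corollary~\ref{cor:disconnected}). Among the classes closed under vertex-minors it cannot be extended.

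\begin{thm}\label{thm:dichotomy}
Assume that $\mathrm{FPT}\neq\mathrm{W}[1]$, and let $\cG$ be a vertex-minor-closed class. For databases of arbitrarily labelled graphs from $\cG$, the following are equivalent.
\begin{enumerate}
\item \freq has a polynomial delay algorithm.
\item \freq has an output-polynomial algorithm.
\item $\cG$ has bounded clique-width.
\end{enumerate}
\end{thm}

Like the algorithms of \cite{AS94,IWM00,HR10,HOR13}, ours generates the patterns by increasing size. We take from \cite{HR10,HOR13} the idea that the NP-hard test of a pattern can reuse the dynamic programming tables of its sub-patterns. For polynomial delay, however, the total work must be \emph{linear} in the number of patterns found so far. So we cannot afford to inspect, for each pattern, all the ways of cutting it into two parts. Instead we process all the patterns together. We group the useful cuts of a pattern into polynomially many Boolean lattices. This step is a variant of the description of cuts of low rank by Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski and Stamoulis \cite{BPPSS25}. We then sum over these lattices with the fast subset convolution of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK07,BHKK10}, which we run on isomorphism types of graphs rather than on sets. The main point to prove is that the auxiliary graphs needed by this computation outnumber the connected patterns by at most a polynomial factor.

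\medskip
\paragraph*{\bf Summary.} Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:hard} describes the obstacles and proves the lower bound behind Theorem~\ref{thm:dichotomy}. The structural lemmas are in Section~\ref{sec:pieces}, and the algorithm is in Section~\ref{sec:algo}. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Databases}

We write $[p]:=\{1,\ldots,p\}$ and $[p]_0:=\{0,\ldots,p\}$. Graphs are finite, simple and undirected, and every vertex carries a \emph{label}. Induced subgraphs inherit the labels, and isomorphisms must preserve them. A graph $G$ has vertex set $V_G$ and edge set $E_G$, and $N_G(x)$ is the set of neighbors of $x$. We let $\adj_G(x,y)$ be $1$ if $xy\in E_G$ and $0$ otherwise. For $X\subseteq V_G$, the subgraphs induced by $X$ and by $V_G\setminus X$ are $G[X]$ and $G-X$. Connected graphs are non-empty. An \emph{embedding} of $H$ into $G$ is an isomorphism from $H$ onto an induced subgraph of $G$, and we write $H\sqsubseteq G$ if there is one.

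The graphs of a database $\cD=(G_1,\ldots,G_m)$ are assumed to be non-empty, and the \emph{size} of $\cD$ is $n:=m+\sum_i(|V_{G_i}|+|E_{G_i}|)$. After renaming, the labels belong to $[n]$.

A \emph{local complementation} at a vertex $x$ complements the subgraph induced by the neighbors of $x$. A class of unlabelled graphs is \emph{vertex-minor-closed} if it is closed under isomorphism, vertex deletion and local complementation. A \emph{circle graph} is the intersection graph of a set of chords of a circle.

\subsection{Rank Decompositions}

It is convenient to replace clique-width by the equivalent parameter rank-width \cite{OS06}. The \emph{cut-rank} of $X\subseteq V_G$ is the rank over the two-element field of the matrix $(\adj_G(x,y))_{x\in X,\,y\in V_G\setminus X}$. A \emph{rank decomposition} of $G$ is a rooted tree whose leaves are the vertices of $G$ and whose other nodes have two children each. The set of leaves below a node $t$ is denoted by $V(t)$. The \emph{width} of the decomposition is the largest cut-rank of a set $V(t)$, and the \emph{rank-width} $\rw(G)$ is the least width of a rank decomposition of $G$. It does not increase when we pass to an induced subgraph. Labels play no role in these definitions, nor in that of the clique-width $\cw(G)$. We use four known results.

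\begin{fact}[\cite{OS06}]\label{fact:cw}
Every non-empty graph $G$ satisfies $\rw(G)\leq \cw(G)\leq 2^{\rw(G)+1}-1$.
\end{fact}

\begin{fact}[\cite{HO08}]\label{fact:decomp}
For fixed $k$, one can decide in polynomial time whether a graph has rank-width at most $k$, and if so compute a rank decomposition of width at most $k$.
\end{fact}

\begin{fact}[\cite{GN23}]\label{fact:canon}
For fixed $k$, there is a polynomial time algorithm that maps every vertex-colored graph of rank-width at most $k$ to an isomorphic copy, its \emph{canonical form}, so that isomorphic inputs receive identical copies.
\end{fact}

\begin{fact}[\cite{GKMW23}]\label{fact:grid}
Every vertex-minor-closed class of unbounded rank-width contains all circle graphs.
\end{fact}

From now on $k$ is a fixed bound on the rank-width, and
\[
c:=2^k,\qquad q:=(c+1)^2 .
\]
The constants hidden in the notation $n^{O(1)}$ depend only on $k$.

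A \emph{class} of a node $t$ is a maximal subset of $V(t)$ whose vertices have the same neighbors outside $V(t)$. A binary matrix of rank at most $k$ has at most $2^k$ distinct rows, which gives the first part of the next property. The second part is immediate from the definition.

\begin{property}\label{property:classes}
In a rank decomposition of width at most $k$, every node has at most $c$ classes. Every class of a child of $t$ is contained in a class of $t$.
\end{property}

We will handle large sets of graphs of rank-width at most $k$, often with extra information on the vertices. Such sets are always understood up to isomorphism. We treat the label and the extra information as a color, and store the canonical forms given by Fact~\ref{fact:canon} in a trie. A search or an insertion then takes time $n^{O(1)}$, whatever the size of the set.

\section{When One Pattern Is Already Hard}\label{sec:hard}

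The usual way to mine frequent graphs is to add a vertex to a frequent graph, and to test the resulting candidate against each graph of the database. For bounded clique-width this test is intractable: deciding whether $H\sqsubseteq G$ is NP-complete even for cographs \cite{Damaschke90}.

This does not make the enumeration hard, because a pattern that is difficult to test may have many frequent induced subgraphs, and these pay for the test. On the other hand, a graph with $h$ vertices has at most $2^h$ induced subgraphs. So the enumeration does become hard when the test is hard for small patterns, and this happens in circle graphs.

\begin{prop}\label{prop:circle}
If \freq has an output-polynomial algorithm on databases of two circle graphs, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{prop}

\begin{proof}
Deciding whether a graph $Q$ has a clique of size $p$ is $\mathrm{W}[1]$-complete with parameter $p$ \cite{DF95}. Let $V_Q=[s]$ and $p\geq 2$. We build two labelled circle graphs $H$ and $G$.

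For $H$, place the pairs of $[p]\times[p+1]_0$ on a circle in lexicographic order. For each $i\in[p]$ take a chord $a_i$ with label $\{i\}$ joining $(i,0)$ to $(i,p+1)$. For all $i<j$ in $[p]$ take a chord $e_{ij}$ with label $\{i,j\}$ joining $(i,j)$ to $(j,i)$. The chord $e_{ij}$ crosses $a_i$ and $a_j$. Hence $H$ is connected, and it has at most $p^2$ vertices.

For $G$, place the tuples of $[p]\times[s]\times[p+1]_0\times[s]_0$ on a circle in lexicographic order. For $i\in[p]$ and $u\in[s]$ take a chord $a_i^u$ with label $\{i\}$ joining $(i,u,0,0)$ to $(i,u,p+1,0)$. For all $i<j$ in $[p]$ and every ordered pair $(u,v)$ of adjacent vertices of $Q$, take a chord $e_{ij}^{uv}$ with label $\{i,j\}$ joining $(i,u,j,v)$ to $(j,v,i,u)$.

If $u_1,\ldots,u_p$ form a clique of $Q$, then the ends of the chords $a_i^{u_i}$ and $e_{ij}^{u_iu_j}$ appear in the same order as the ends of the chords $a_i$ and $e_{ij}$. So $H\sqsubseteq G$. Conversely, an embedding of $H$ into $G$ preserves labels, so it maps each $a_i$ to some $a_i^{u_i}$ and each $e_{ij}$ to some $e_{ij}^{uv}$. The latter chord must cross $a_i^{u_i}$ and $a_j^{u_j}$, which forces $u=u_i$ and $v=u_j$. So $u_1,\ldots,u_p$ are pairwise adjacent.

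Thus $Q$ has a clique of size $p$ if and only if $H$ is frequent for the database $(G,H)$ and the threshold $2$. Every frequent graph embeds into $H$, so there are at most $2^{p^2}$ of them. An output-polynomial algorithm lists them in time $2^{O(p^2)}s^{O(1)}$, and it remains to check whether one of them has $|V_H|$ vertices.
\end{proof}

Let us return to bounded rank-width. To embed a graph into $G[V(t)]$, we have to cut it into two parts, one for each child of $t$. Even if the answers for all the parts are stored, trying all the cuts is too slow. A star whose $s$ leaves have distinct labels has $O(2^s)$ connected induced subgraphs, and these have at least $3^s$ cuts in total. Fast subset convolution removes exactly this gap, provided that the allowed cuts form a Boolean lattice. In dense graphs they need not. Take the cograph on $x_1,\ldots,x_s$ in which, for $i<j$, the vertex $x_i$ is adjacent to $x_j$ exactly when $j$ is even. Ask for the sets $X$ such that each $x_j\notin X$ is adjacent to all of $X$ if $j$ is even, and to none of $X$ if $j$ is odd. These sets are the initial segments, so they form a chain.

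The next section shows that these two examples describe the general situation: once a bounded number of vertices has been guessed, the choices that remain form a Boolean lattice.

\section{Pieces and Frames}\label{sec:pieces}

A \emph{pattern family} is a non-empty set $\cP$ of connected graphs that contains all the connected induced subgraphs of its members. We also require its members to have rank-width at most $k$, at most $n$ vertices, and labels in $[n]$. In this section we fix a pattern family $\cP$, a graph $G$ with at most $n$ vertices and labels in $[n]$, and a rank decomposition of $G$ of width at most $k$.

Cutting a connected graph produces disconnected graphs, and the members of $\cP$ may have far more than $|\cP|\cdot n^{O(1)}$ induced subgraphs; this already happens for paths. We first show that those with few components are not too many. For $j\geq1$, let $\cP_j$ be the set of non-empty graphs that have at most $j$ components and embed into a member of $\cP$.

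\begin{lem}[Few Components]\label{lem:components}
For fixed $j$, the set $\cP_j$ has size $|\cP|\cdot n^{O(1)}$ and can be computed from $\cP$ in time $|\cP|\cdot n^{O(1)}$.
\end{lem}

\begin{proof}
Call \emph{thread} a path, possibly with a single vertex, whose internal vertices have degree two in the graph. A thread is determined by its length and its first two vertices, so a graph with at most $n$ vertices has at most $n^3$ threads. We claim that every $H\in\cP_{j+1}\setminus\cP_j$ is obtained from a member of $\cP_j$ by deleting the vertices of a thread.

Write $H=P[X]$ with $P\in\cP$. Among the paths of $P$ whose ends lie in two different components of $H$, choose a shortest one, say $x_0x_1\ldots x_{\ell+1}$. This path is induced, $\ell\geq 1$, and none of $x_1,\ldots,x_\ell$ is in $X$. Suppose that some $x_i$ with $1<i<\ell$ has a neighbor $y\in X$. The component of $y$ in $H$ misses $x_0$ or $x_{\ell+1}$, so one of the paths $x_0\ldots x_iy$ and $yx_i\ldots x_{\ell+1}$ contradicts our choice. Hence $x_1\ldots x_\ell$ is a thread of $P[X\cup\{x_1,\ldots,x_\ell\}]$. This graph has at most $j$ components, and the claim follows.

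We have $\cP_1=\cP$. To obtain $\cP_{j+1}$, delete a thread from a member of $\cP_j$ in all possible ways, and add to $\cP_j$ the non-empty results that have at most $j+1$ components. In particular $|\cP_{j+1}|\leq(n^3+1)|\cP_j|$.
\end{proof}

We now define the objects stored by the dynamic programming. A \emph{piece} is a pair $(A,\chi)$, where $A$ is a graph and $\chi:V_A\to[c]$. A pair $(H,R)$ is \emph{anchored} if $H$ is a non-empty graph that embeds into a member of $\cP$, the set $R\subseteq V_H$ has at most $c$ elements, and
\begin{equation}\label{eq:anchored}
\text{$H$ is connected or every component of $H$ meets $R$.}
\end{equation}
Note that $H\in\cP_c$ in this case. An anchored pair $(H,R)$ \emph{presents} the piece $(A,\chi)$ if $A=H-R$ and, for all $x,y\in V_A$,
\begin{equation}\label{eq:exact}
\chi(x)=\chi(y)\iff N_H(x)\cap R=N_H(y)\cap R .
\end{equation}
A piece is \emph{admissible} if it is empty or is presented by some anchored pair, and $\cA$ denotes the set of admissible pieces. By Lemma~\ref{lem:components} we can compute $\cA$ in time $|\cP|\cdot n^{O(1)}$, together with one presentation of each of its non-empty members.

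A \emph{marking} of a node $t$ is a map $\gamma:V(t)\to[c]_0$ that is constant on each class of $t$. A node has at most $(c+1)^c$ markings. A piece $(A,\chi)$ \emph{fits} $(t,\gamma)$ if there is an embedding $\varphi$ of $A$ into $G[V(t)]$ with $\gamma\circ\varphi=\chi$. So the vertices marked $0$ cannot be used. The \emph{table} of $(t,\gamma)$ is
\[
\cT(t,\gamma):=\{(A,\chi)\in\cA\mid (A,\chi)\text{ fits }(t,\gamma)\}.
\]

Let $t$ be a node with children $t_1$ and $t_2$. A \emph{rule} at $t$ is a triple $(\gamma_1,\gamma_2,M)$, where $\gamma_i$ is a marking of $t_i$ and $M:[c]_0\times[c]_0\to\{0,1\}$ satisfies
\begin{equation}\label{eq:rule}
\adj_G(v_1,v_2)=M(\gamma_1(v_1),\gamma_2(v_2))
\end{equation}
for all $v_1\in V(t_1)$ and $v_2\in V(t_2)$ with non-zero marks. The number of rules at $t$ is bounded by a function of $k$.

When we cut a piece, we guess for each vertex the color it would receive on either side. A \emph{guess} for an anchored pair $(H,R)$ is a pair of maps $\alpha,\beta:V_H\setminus R\to[c]_0$ with the following property: for some set $S$ with $R\subseteq S\subseteq V_H$ and $|S|\leq 3c$, the values $\alpha(x)$ and $\beta(x)$ depend only on $N_H(x)\cap S$. An anchored pair has $n^{O(1)}$ guesses. For a graph $A$ with maps $\alpha,\beta:V_A\to[c]_0$, a \emph{split} of $(A,\alpha,\beta,M)$ is a set $X\subseteq V_A$ such that
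\begin{equation}\label{eq:split}
\adj_A(x,y)=M(\alpha(x),\beta(y))\qquad\text{for all $x\in X$ and $y\in V_A\setminus X$.}
\end{equation}
We keep the names $\alpha$ and $\beta$ for restrictions of these maps.

\begin{lem}[Recurrence]\label{lem:recurrence}
Let $t$ have children $t_1$ and $t_2$, let $\gamma$ be a marking of $t$, and let $(H,R)$ present $(A,\chi)$. Then $(A,\chi)$ fits $(t,\gamma)$ if and only if there are a rule $(\gamma_1,\gamma_2,M)$ at $t$ and a guess $(\alpha,\beta)$ for $(H,R)$ that satisfy the following two conditions.
\begin{enumerate}
\item[(C1)] For all $x\in V_A$, we have $\chi(x)=\gamma(v)$ whenever $v\in V(t_1)$ and $\gamma_1(v)=\alpha(x)\neq0$, and whenever $v\in V(t_2)$ and $\gamma_2(v)=\beta(x)\neq 0$.
\item[(C2)] Some split $X$ of $(A,\alpha,\beta,M)$ satisfies $(A[X],\alpha)\in\cT(t_1,\gamma_1)$ and $(A-X,\beta)\in\cT(t_2,\gamma_2)$.
\end{enumerate}
\end{lem}

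\begin{proof}
Assume first that the conditions hold. By (C2) there are embeddings $\varphi_1$ of $A[X]$ into $G[V(t_1)]$ and $\varphi_2$ of $A-X$ into $G[V(t_2)]$ with $\gamma_1\circ\varphi_1=\alpha$ and $\gamma_2\circ\varphi_2=\beta$. Their images have non-zero marks, since pieces do not use the color $0$. By \eqref{eq:rule} and \eqref{eq:split}, their union $\varphi$ is an embedding of $A$ into $G[V(t)]$. By (C1) we have $\gamma\circ\varphi=\chi$.

Conversely, let $\varphi$ be an embedding of $A$ into $G[V(t)]$ with $\gamma\circ\varphi=\chi$. For $i\in\{1,2\}$ put $X_i:=\varphi^{-1}(V(t_i))$, and call $N_H(x)\setminus X_i$ the \emph{outer neighborhood} of a vertex $x\in X_i$. We first observe that
\begin{enumerate}
\item[($*$)] if $x,x'\in X_i$ are mapped to the same class of $t_i$, then they have the same outer neighborhood.
\end{enumerate}
Indeed, $\varphi(x)$ and $\varphi(x')$ have the same neighbors in $V(t_{3-i})$, so $x$ and $x'$ have the same neighbors in $X_{3-i}$. By Property~\ref{property:classes} the two images lie in one class of $t$. So $\chi(x)=\chi(x')$, and by \eqref{eq:exact} the vertices $x$ and $x'$ have the same neighbors in $R$.

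\smallskip
\emph{The two pieces.} By ($*$), the vertices of $X_i$ have at most $c$ distinct outer neighborhoods. Numbering them gives a map $\chi_i:X_i\to[c]$. Together with the empty set, they form at most $c+1$ subsets of $V_H\setminus X_i$. So there is a set $R_i\subseteq V_H\setminus X_i$ with $|R_i|\leq c$ on which these subsets have distinct traces \cite{Bondy72}. To find it, start from the empty set and, while two traces coincide, add a vertex that separates the two subsets; each step increases the number of traces.

We check that $(A[X_i],\chi_i)$ is admissible. We may assume that $X_i\neq\emptyset$. The pair $(H[X_i\cup R_i],R_i)$ satisfies \eqref{eq:exact} for $\chi_i$, so it remains to verify \eqref{eq:anchored}. Every vertex with a non-empty outer neighborhood has a neighbor in $R_i$. Hence a component of $H[X_i\cup R_i]$ that misses $R_i$ is a component of $H$. It is contained in $X_i$, so it misses $R$. As $(H,R)$ is anchored, this component is the whole of $H$, and then $H[X_i\cup R_i]=H$ is connected.

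\smallskip
\emph{The rule.} On a class of $t_i$ that contains some $\varphi(x)$, let $\gamma_i$ take the value $\chi_i(x)$. This is well defined by ($*$). On the other classes let $\gamma_i$ be $0$. Then $(A[X_i],\chi_i)\in\cT(t_i,\gamma_i)$. For $x\in X_1$ and $y\in X_2$, the value $\adj_A(x,y)$ depends only on $\chi_1(x)$ and $\chi_2(y)$. Let $M(\chi_1(x),\chi_2(y))$ be this value, and let $M$ be $0$ elsewhere. If $v_1$ is in the same class of $t_1$ as $\varphi(x)$, and $v_2$ is in the same class of $t_2$ as $\varphi(y)$, then
\[
\adj_G(v_1,v_2)=\adj_G(\varphi(x),v_2)=\adj_G(\varphi(x),\varphi(y))=\adj_A(x,y).
\]
So \eqref{eq:rule} holds.

\smallskip
\emph{The guess.} Let $S:=R\cup R_1\cup R_2$. For $x\in V_A$ put $\alpha(x):=\chi_1(x')$ if some $x'\in X_1$ has the same neighbors in $S$ as $x$, and $\alpha(x):=0$ otherwise. This is well defined because $R_1\subseteq S$, and $\alpha$ extends $\chi_1$. Define $\beta$ from $\chi_2$ in the same way. Then $(\alpha,\beta)$ is a guess, and (C2) holds with $X=X_1$.

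For (C1), suppose that $\gamma_1(v)=\alpha(x)\neq0$. Let $x'$ be as above, and let $x''\in X_1$ be mapped to the class of $t_1$ that contains $v$. Then $\chi_1(x')=\chi_1(x'')$, so $x$, $x'$ and $x''$ all have the same neighbors in $R$. Therefore $\chi(x)=\chi(x'')=\gamma(\varphi(x''))=\gamma(v)$, where the last equality uses Property~\ref{property:classes}. The argument for $\beta$ is the same.
\end{proof}

Only the search for the split in (C2) ranges over exponentially many objects. As in \cite{BPPSS25}, we view the splits as the closed sets of a digraph. Given $(A,\alpha,\beta,M)$, let $D$ be the digraph on $V_A$ that has an arc from $x$ to $y\neq x$ when
\[
\adj_A(x,y)\neq M(\alpha(x),\beta(y)).
\]
A set is a split if and only if no arc of $D$ leaves it. Below, reachability always refers to $D$, and every vertex reaches itself.

The \emph{type} of a vertex $x$ is $(\alpha(x),\beta(x))$, so there are $q$ possible types. Two types $(a,b)$ and $(a',b')$ \emph{commute} if $M(a,b')=M(a',b)$. Every type commutes with itself. Since $\adj_A$ is symmetric, we have the following.

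\begin{property}\label{property:arcs}
Let $x$ and $y$ be distinct vertices. If their types commute, then $D$ contains both arcs between $x$ and $y$ or neither. Otherwise it contains exactly one of them.
\end{property}

A \emph{frame} of $(A,\alpha,\beta,M)$ is a pair $(W,\Delta)$, where $W\subseteq V_A$ has at most $q$ elements and $\Delta$ is a set of types such that any two types outside $\Delta$ commute. We call $F=(A,\alpha,\beta,M,W,\Delta)$ a \emph{framed graph}. An isomorphism of framed graphs preserves $\alpha$, $\beta$ and $W$, and requires equal $M$ and equal $\Delta$. A framed graph has three parts:
\begin{itemize}
\item $L$ is the set of vertices reachable from $W$;
\item $U$ is the set of vertices that reach a vertex outside $L$ whose type is in $\Delta$;
\item $Z:=V_A\setminus(L\cup U)$.
\end{itemize}
No arc leaves $L$, so $L$ and $U$ are disjoint. No arc enters $U$. The vertices of $Z$ have their types outside $\Delta$, so $D[Z]$ is symmetric by Property~\ref{property:arcs}. The vertex sets of its components are the \emph{atoms} of $F$, and $\At(F)$ is the set of atoms.

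\begin{lem}[Structure of Splits]\label{lem:frames}
A set $X\subseteq V_A$ is a split of $(A,\alpha,\beta,M)$ if and only if, for some frame, it is the union of $L$ and of some atoms.
\end{lem}

\begin{proof}
An arc that leaves an atom ends neither in $U$ nor in another atom, so it ends in $L$. Hence the union of $L$ and of any set of atoms is a split.

Conversely, let $X$ be a split. Say that a type $\sigma$ is \emph{settled} if $X$ has no vertex of type $\sigma$, or if some vertex $w_\sigma\in X$ reaches all the vertices of $X$ of type $\sigma$. Let $\Delta$ be the set of settled types, and let $W$ contain one vertex $w_\sigma$ for each settled type $\sigma$ that occurs in $X$.

Suppose that two types $\sigma,\tau\notin\Delta$ do not commute. They are distinct and both occur in $X$. Among the vertices of $X$ of type $\sigma$ or $\tau$, choose one, say $w$, that reaches the largest number of vertices. By symmetry we may assume that $w$ has type $\sigma$. Let $x\in X$ have type $\tau$. By Property~\ref{property:arcs} there is an arc from $w$ to $x$ or from $x$ to $w$. In the second case $x$ reaches everything that $w$ reaches, so by the choice of $w$ they reach the same vertices. In both cases $w$ reaches $x$. So $\tau$ is settled, a contradiction. Hence $(W,\Delta)$ is a frame.

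Since $W\subseteq X$ and no arc leaves $X$, we have $L\subseteq X$. By the choice of $W$, every vertex of $X$ whose type is in $\Delta$ belongs to $L$. As the vertices of $X$ reach only vertices of $X$, it follows that $X\cap U=\emptyset$. Finally, each atom is strongly connected in $D$, so it is contained in $X$ or disjoint from $X$.
\end{proof}

For $I\subseteq\At(F)$, let $F[I]$ be the framed graph obtained from $F$ by deleting the vertices of the atoms that are not in $I$. This keeps $W$, because $W\subseteq L$.

\begin{property}[Deletion of Atoms]\label{property:deletion}
The framed graph $F[I]$ has the same parts $L$ and $U$ as $F$, and $\At(F[I])=I$.
\end{property}

\begin{proof}
The digraph of $F[I]$ is an induced subdigraph of $D$ that contains $L\cup U$. A path of $D$ that starts in $W$ stays in $L$, so $L$ does not change. The vertices outside $L$ whose type is in $\Delta$ belong to $U$, and a path of $D$ that ends in one of them lies in $U$. So $U$ does not change either. What remains of $D[Z]$ has the members of $I$ as its components.
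\end{proof}

Call a framed graph $F=(A,\alpha,\beta,M,W,\Delta)$ \emph{initial} if $A=H-R$ for some anchored pair $(H,R)$ for which $(\alpha,\beta)$ is a guess. Let
\[
\cF:=\{F[I]\mid F\text{ is initial and }I\subseteq\At(F)\}.
\]
By Property~\ref{property:deletion}, $\cF$ is closed under the deletion of atoms. A single initial framed graph may contribute exponentially many members to $\cF$. The next lemma shows that the total is nevertheless linear in $|\cP|$.

\begin{lem}[Few Framed Graphs]\label{lem:few}
The set $\cF$ has size $|\cP|\cdot n^{O(1)}$ and can be computed in time $|\cP|\cdot n^{O(1)}$.
\end{lem}

\begin{proof}
Let $F$ be initial, let $(H,R)$ be a corresponding anchored pair, and let $S\supseteq R$ be the set in the definition of its guess. Let $I\subseteq\At(F)$, and let $Y$ be the union of the atoms outside $I$. Let $Y_0\subseteq Y$ contain one vertex of each type that occurs in $Y$, and put
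\[
H':=H[(V_H\setminus Y)\cup S\cup Y_0].
\]
This graph is not empty. We claim that it has at most $3c+q$ components.

Let $x\in V_A\setminus Y$ and $y\in Y$. Both $L$ and $L\cup Y$ are splits by Lemma~\ref{lem:frames}. So $\adj_A(x,y)$ equals $M(\alpha(x),\beta(y))$ if $x\in L$, and $M(\alpha(y),\beta(x))$ otherwise. For fixed $x$ it therefore depends only on the type of $y$. In particular, if $x$ has a neighbor in $Y$, then it has one in $Y_0$.

Suppose that a component $K$ of $H'$ misses $S\cup Y_0$. Its vertices lie in $V_A\setminus Y$ and have no neighbor in $Y_0$, hence none in $Y$. So $K$ is a component of $H$ that misses $R$. By \eqref{eq:anchored} we get $K=H$, and $H'$ is connected. If there is no such component, then $H'$ has at most $|S\cup Y_0|\leq 3c+q$ components. This proves the claim, and so $H'\in\cP_{3c+q}$.

The framed graph $F[I]$ is determined by $H'$ and the following data:
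\begin{itemize}
\item the sets $S$ and $W$;
\item the set of vertices of $H'$ that are not in $F[I]$, which is a subset of $S\cup Y_0$;
\item the two functions that give $\alpha(x)$ and $\beta(x)$ from $N_{H'}(x)\cap S$;
\item the function $M$ and the set $\Delta$.
\end{itemize}
For a given $H'$ there are $n^{O(1)}$ choices for these data. The bound on $|\cF|$ now follows from Lemma~\ref{lem:components}.

To compute $\cF$, generate the initial framed graphs from $\cP_c$. Then, for each framed graph that is seen for the first time, generate the at most $n$ framed graphs obtained from it by deleting one atom. This takes time $(|\cP_c|+|\cF|)\cdot n^{O(1)}$.
\end{proof}

\section{The Algorithm}\label{sec:algo}

Let $\cD=(G_1,\ldots,G_m)$ be a database of size $n$ whose graphs have rank-width at most $k$. Let $\cL_\ell$ be the set of frequent connected graphs with $\ell$ vertices. Frequent graphs have rank-width at most $k$ and fewer than $n$ vertices, and their induced subgraphs are frequent.

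We obtain $\cL_{\ell+1}$ from the earlier levels in two steps. The procedure {\sf Candidates} builds a superset of $\cL_{\ell+1}$ that is only polynomially larger than $\cL_\ell$. The procedure {\sf Match} then tests all these candidates at once against a graph of the database. We first show that these two procedures give polynomial delay, and we describe them afterwards.

\subsection{Enumeration of Frequent Graphs}

The main loop does not print the graphs that it finds. It puts them in a queue, from which they are released at a regular pace. This is a standard way of turning an amortized bound into a bound on the delay, see for instance \cite{CS19}.

\begin{framed}
\begin{small}
\begin{tabbing}
{\bf Algorithm} {\sf EnumFrequent}$(\cD,\theta)$\\
1. compute $\cL_1$ and put its members in the queue; $\ell:=1$\\
2. {\bf while} $\cL_\ell\neq\emptyset$ {\bf do}\\
3. \ \ \ $\cC:=$ {\sf Candidates}$(\cL_\ell)$; \ $\cP:=\cL_1\cup\cdots\cup\cL_\ell\cup\cC$\\
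4. \ \ \ {\bf for} each $i\in[m]$ {\bf call} {\sf Match}$(\cP,G_i)$\\
5. \ \ \ $\cL_{\ell+1}:=$ the members of $\cC$ returned by at least $\theta$ of these calls\\
6. \ \ \ put the members of $\cL_{\ell+1}$ in the queue; $\ell:=\ell+1$\\
7. {\bf end while}
\end{tabbing}
\end{small}
\end{framed}

Lemma~\ref{lem:candidates} below states that Step~3 finds $\cC$ in time $|\cL_\ell|\cdot n^{O(1)}$, that $\cC$ contains $\cL_{\ell+1}$, and that $\cP$ is a pattern family. Lemma~\ref{lem:match} states that {\sf Match}$(\cP,G)$ returns the members of $\cP$ that embed into $G$, in time $|\cP|\cdot n^{O(1)}$.

\begin{thm}\label{thm:delay}
{\sf EnumFrequent} puts every frequent connected graph in the queue exactly once, and the queue can be output with polynomial delay.
\end{thm}

\begin{proof}
The set $\cL_1$ is found in polynomial time by counting labels. By Lemmas~\ref{lem:candidates} and~\ref{lem:match} and by induction, each later level is computed correctly. A connected graph with $\ell+1\geq 2$ vertices has a connected induced subgraph with $\ell$ vertices. So all the levels after an empty one are empty, and the first statement follows.

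Let $N_\ell:=|\cL_1|+\cdots+|\cL_\ell|$. By the same two lemmas, there is a polynomial $p$ such that the $\ell$th iteration of the loop takes at most $p(n)N_\ell$ steps. There are at most $n$ iterations and $N_\ell$ is non-decreasing. So the first $\ell$ iterations take at most $n\,p(n)N_\ell$ steps together.

We output one graph from the queue after every $n\,p(n)$ steps of the loop, and we empty the queue when the loop ends. If the $j$th output is due during the $\ell$th iteration, then $j\leq N_\ell$. At least $N_\ell$ graphs have entered the queue by that time, so the queue is not empty.
\end{proof}

\subsection{Generation of Candidates}

A new vertex can be attached to a graph with $\ell$ vertices in $2^\ell$ ways, and we cannot try them all. It is known that a graph of bounded clique-width has two vertices with almost the same neighborhood \cite{AAL21}. We need a version of this fact that preserves connectivity. We write $\triangle$ for the symmetric difference.

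\begin{lem}[Removable Vertex]\label{lem:removable}
Let $H$ be a connected graph of rank-width at most $k$ with at least two vertices. Then $H$ has a vertex $v$ such that $H-v$ is connected and $N_H(v)$ is of the form $B$ or $N_{H-v}(u)\,\triangle\,B$, where $u$ is a vertex of $H-v$ and $B$ is a set of at most $2c$ vertices of $H-v$.
\end{lem}

\begin{proof}
Take a block of $H$ that contains at most one cut vertex of $H$, and let $Y$ be the set of its vertices that are not cut vertices. Then $Y\neq\emptyset$, the graph $H-v$ is connected for all $v\in Y$, and at most one vertex outside $Y$ has a neighbor in $Y$. If $|Y|\leq c$, then any $v\in Y$ has at most $c$ neighbors and we take $B:=N_H(v)$.

Otherwise, consider a rank decomposition of $H[Y]$ of width at most $k$, and a lowest node $t$ with $|V(t)|>c$. It is not a leaf, and $|V(t)|\leq 2c$. By Property~\ref{property:classes}, two distinct vertices $u,v\in V(t)$ lie in the same class of $t$. So the set $B:=N_H(v)\,\triangle\,N_{H-v}(u)$ consists of vertices of $V(t)\setminus\{v\}$ and of at most one vertex outside $Y$. Hence $|B|\leq 2c$.
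\end{proof}

An \emph{extension} of a connected graph $P$ is obtained by adding a vertex with a label in $[n]$ and with a non-empty neighborhood of the form $B$ or $N_P(u)\,\triangle\,B$, where $u\in V_P$, $B\subseteq V_P$ and $|B|\leq 2c$. There are $n^{O(1)}$ extensions of $P$, and they are connected.

\begin{framed}
\begin{small}
\begin{tabbing}
{\bf Algorithm} {\sf Candidates}$(\cL_\ell)$\\
1. $\cC:=\emptyset$\\
2. {\bf for} each extension $H$ of a member of $\cL_\ell$ {\bf do}\\
3. \ \ \ {\bf if} $\rw(H)\leq k$ and each connected graph $H-v$, $v\in V_H$, is in $\cL_\ell$\\
\ \ \ \ \ \ \ \ \ {\bf then} add $H$ to $\cC$\\
4. {\bf end for}\\
5. {\bf return} $\cC$
\end{tabbing}
\end{small}
\end{framed}

\begin{lem}\label{lem:candidates}
Let $\cL_\ell\neq\emptyset$. In time $|\cL_\ell|\cdot n^{O(1)}$, the call {\sf Candidates}$(\cL_\ell)$ returns a set $\cC\supseteq\cL_{\ell+1}$ of graphs with $\ell+1$ vertices such that $\cL_1\cup\cdots\cup\cL_\ell\cup\cC$ is a pattern family.
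\end{lem}

\begin{proof}
The time bound follows from Facts~\ref{fact:decomp} and~\ref{fact:canon}. By Lemma~\ref{lem:removable}, each member of $\cL_{\ell+1}$ is an extension of a member of $\cL_\ell$. It passes the test of Step~3 because it is frequent.

The set $\cL_1\cup\cdots\cup\cL_\ell$ is closed under connected induced subgraphs. Let $H\in\cC$, and let $H'$ be a proper connected induced subgraph of $H$. As $H$ is connected, we can grow $H'$ one vertex at a time into a connected induced subgraph with $\ell$ vertices. The latter belongs to $\cL_\ell$ by Step~3, so $H'$ belongs to $\cL_1\cup\cdots\cup\cL_\ell$.
\end{proof}

\subsection{Simultaneous Matching}

We return to the notation of Section~\ref{sec:pieces}, and compute the tables from the leaves of the decomposition to its root. Let $t$ have children $t_1$ and $t_2$ whose tables are known, and let $\rho=(\gamma_1,\gamma_2,M)$ be a rule at $t$. Let $\cF_M$ be the set of members of $\cF$ that use the function $M$. For $F=(A,\alpha,\beta,M,W,\Delta)$ in $\cF_M$, let $h_\rho(F)$ be the number of sets $X$ that are the union of $L$ and of some atoms, and that satisfy
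\[
(A[X],\alpha)\in\cT(t_1,\gamma_1)\qquad\text{and}\qquad(A-X,\beta)\in\cT(t_2,\gamma_2).
\]
We compute these numbers with the ranked M\"obius inversion of \cite{BHKK07}, restricted to a downward closed family as in \cite{BHKK10}. The usual algorithm goes through the elements of a ground set in a fixed order. Our framed graphs have no common ground set, so we use a recurrence that treats all the atoms alike.

\begin{lem}[Convolution]\label{lem:convolution}
Given $\cF$, $\cT(t_1,\gamma_1)$ and $\cT(t_2,\gamma_2)$, the values $h_\rho(F)$ for all $F\in\cF_M$ can be computed in total time $|\cF|\cdot n^{O(1)}$.
\end{lem}

\begin{proof}
All the functions below are invariant under isomorphism, so we store one value for each member of $\cF_M$. For an integer function $u$ on $\cF_M$ and $0\leq i\leq n$, define
\[
u^{(i)}(F):=\sum_{I\subseteq\At(F),\ |I|=i}u(F[I]).
\]
Let $b:=|\At(F)|$. Then $u^{(i)}(F)=0$ for $i>b$, and $u^{(b)}(F)=u(F)$. For $i<b$, a set of $i$ atoms misses exactly $b-i$ atoms, so Property~\ref{property:deletion} gives
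\begin{equation}\label{eq:zeta}
u^{(i)}(F)=\frac{1}{b-i}\sum_{K\in\At(F)}u^{(i)}\big(F[\At(F)\setminus\{K\}]\big).
\end{equation}
The framed graphs on the right belong to $\cF_M$. Going through $\cF_M$ by increasing number of atoms, we therefore obtain all the functions $u^{(i)}$ from $u$ with $|\cF|\cdot n^{O(1)}$ searches and arithmetic operations.

Let $f(F)$ be $1$ if $(A[L\cup Z],\alpha)\in\cT(t_1,\gamma_1)$, and $0$ otherwise. Let $g(F)$ be $1$ if $(A[U\cup Z],\beta)\in\cT(t_2,\gamma_2)$, and $0$ otherwise. Each of these values is found by one search in a table. By Property~\ref{property:deletion},
\[
h_\rho(F)=\sum_{I\subseteq\At(F)}f(F[I])\;g(F[\At(F)\setminus I]).
\]
For $0\leq s\leq n$, define the function $r_s:=\sum_{i=0}^{s}f^{(i)}g^{(s-i)}$, where the products are pointwise. We claim that
\begin{equation}\label{eq:moebius}
h_\rho(F)=\sum_{j=0}^{b}(-1)^{b-j}\,r_b^{(j)}(F).
\end{equation}
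Indeed, the right-hand side equals
\[
\sum_{J\subseteq\At(F)}(-1)^{b-|J|}\sum_{\substack{I,I'\subseteq J\\ |I|+|I'|=b}}f(F[I])\,g(F[I']).
\]
For fixed $I$ and $I'$, the signs of the sets $J\supseteq I\cup I'$ add up to $1$ if $I\cup I'=\At(F)$, and to $0$ otherwise. As $|I|+|I'|=b$, the first case occurs exactly when $I'=\At(F)\setminus I$. This proves \eqref{eq:moebius}.

So it is enough to apply \eqref{eq:zeta} to the $n+3$ functions $f,g,r_0,\ldots,r_n$. All the integers involved have $O(n)$ bits.
\end{proof}

The matching procedure is now a direct implementation of Lemma~\ref{lem:recurrence}. We write $\mathbf 1$ for a constant map with value $1$.

\begin{framed}
\begin{small}
\begin{tabbing}
{\bf Algorithm} {\sf Match}$(\cP,G)$\\
\ \ \ \ \ $\cP$: pattern family, $G$: graph of rank-width at most $k$\\
1. compute $\cA$, $\cF$ and a rank decomposition of $G$ of width at most $k$\\
2. {\bf for} each node $t$, children first, and each marking $\gamma$ of $t$ {\bf do}\\
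3. \ \ \ {\bf if} $t$ is a leaf {\bf then} compute $\cT(t,\gamma)$ from its definition\\
4. \ \ \ {\bf else} let $\cT(t,\gamma)$ contain the empty piece\\
5. \ \ \ \ \ \ {\bf for} each rule $\rho=(\gamma_1,\gamma_2,M)$ at $t$ {\bf do}\\
6. \ \ \ \ \ \ \ \ \ compute $h_\rho$ on $\cF_M$\\
7. \ \ \ \ \ \ \ \ \ {\bf for} each non-empty $(A,\chi)\in\cA$, with its stored presentation $(H,R)$,\\
\ \ \ \ \ \ \ \ \ \ \ \ \ \ \ \ each guess $(\alpha,\beta)$ for $(H,R)$ that satisfies (C1),\\
\ \ \ \ \ \ \ \ \ \ \ \ \ \ \ \ and each frame $(W,\Delta)$ of $(A,\alpha,\beta,M)$ {\bf do}\\
8. \ \ \ \ \ \ \ \ \ \ \ \ {\bf if} $h_\rho(A,\alpha,\beta,M,W,\Delta)>0$ {\bf then} add $(A,\chi)$ to $\cT(t,\gamma)$\\
9. {\bf return} $\{P\in\cP\mid (P,\mathbf 1)\in\cT(t_0,\mathbf 1)\}$, where $t_0$ is the root
\end{tabbing}
\end{small}
\end{framed}

\begin{lem}\label{lem:match}
The call {\sf Match}$(\cP,G)$ returns $\{P\in\cP\mid P\sqsubseteq G\}$ in time $|\cP|\cdot n^{O(1)}$.
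\end{lem}

\begin{proof}
We show by induction that the tables are correct. This is clear for a leaf. At another node, the framed graphs of Step~8 are initial, so they belong to $\cF_M$. By Lemma~\ref{lem:frames}, a rule and a guess satisfy (C2) if and only if $h_\rho$ is positive for at least one frame. By Lemma~\ref{lem:recurrence}, Step~8 therefore adds exactly the non-empty admissible pieces that fit $(t,\gamma)$. The empty piece always fits.

For $P\in\cP$, the pair $(P,\emptyset)$ is anchored and presents $(P,\mathbf 1)$. This piece fits $(t_0,\mathbf 1)$ if and only if $P\sqsubseteq G$. So the returned set is correct.

Step~1 takes time $|\cP|\cdot n^{O(1)}$ by Fact~\ref{fact:decomp} and Lemmas~\ref{lem:components} and~\ref{lem:few}. There are fewer than $2n$ nodes, each with a bounded number of markings and rules. Step~3 concerns only pieces with at most one vertex. Step~6 takes time $|\cF|\cdot n^{O(1)}$ by Lemma~\ref{lem:convolution}. Steps~7 and~8 take time $n^{O(1)}$ for each member of $\cA$. Both $\cA$ and $\cF$ have size $|\cP|\cdot n^{O(1)}$, and the time bound follows.
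\end{proof}

This completes the proof of Theorem~\ref{thm:delay}, and the results of the introduction follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:cw}, graphs of clique-width at most $k$ have rank-width at most $k$. So Theorem~\ref{thm:delay} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Theorem~\ref{thm:main} shows that (3) implies (1), and (1) clearly implies (2). If (3) fails, then $\cG$ contains all circle graphs by Facts~\ref{fact:cw} and~\ref{fact:grid}. Then (2) fails by Proposition~\ref{prop:circle}.
\end{proof}

\begin{cor}\label{cor:disconnected}
For every fixed $k$, all the non-empty frequent graphs, connected or not, of a database of graphs of clique-width at most $k$ can be listed up to isomorphism with polynomial delay.
\end{cor}

\begin{proof}
Add to each $G_i$ a vertex adjacent to all the others, and give all these vertices the same new label. This increases the rank-width by at most one. Apply Theorem~\ref{thm:delay} to the new database, and delete from each output the vertex with the new label, if there is one. The resulting sequence consists of frequent graphs of the original database. It contains each non-empty one once or twice, and the empty graph at most once. So its first $2j$ terms include at least $j$ distinct non-empty graphs. We put each new non-empty graph in a second queue, release one graph after every second term, and empty this queue at the end.
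\end{proof}

\section{Conclusion}\label{sec:conclusion}

Frequent induced subgraphs can be listed with polynomial delay in every class of bounded clique-width, and, unless $\mathrm{FPT}=\mathrm{W}[1]$, in no other vertex-minor-closed class. Taking a database of two graphs and the threshold $2$ gives a consequence outside enumeration. A largest common connected induced subgraph of two graphs of bounded clique-width can be found in time $(N+1)\cdot n^{O(1)}$, where $N$ is the number of their non-isomorphic common connected induced subgraphs.

Our algorithm stores all the frequent graphs that it has found, and the convolution relies on this. Is there an output-polynomial algorithm that uses only polynomial space, at least for cographs? The degree of our polynomial also grows exponentially with the rank-width, and we have not tried to optimize it. What is the correct dependence on $k$?

Finally, Theorem~\ref{thm:dichotomy} does not cover the hereditary classes that are not closed under local complementation. Permutation graphs lie between cographs and circle graphs and have unbounded clique-width. Does \freq admit an output-polynomial algorithm on them?

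\end{document}
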